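\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dt}{\frac{dt}{t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nw}[1]{\|#1\|_{L^{p}_{w}}}

\begin{document}
\allowdisplaybreaks

\title[Square functions and weighted product Hardy spaces]{A short proof of the equivalence of
square function characterizations of weighted product Hardy spaces associated to operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $i=1,2$, let $L_i$ be a non-negative self-adjoint operator with Gaussian heat kernel bounds
on a space of homogeneous type $X_i$. Duong, Hu and Li proved that the associated product
$g$-function, area function, $g^{\ast}_{\lambda}$-function and Peetre type square function have
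equivalent $L^p_w$ (quasi-)norms for all $0<p<\infty$ and $w\in A_\infty(X_1\times X_2)$.
We deduce their results from one pointwise estimate between square functions and H\"older's
inequality. No sub-mean value inequality, discretization of scales or change of aperture is
needed. Apart from textbook facts, the only result quoted is the scalar weighted maximal theorem.
The proof also allows a wider range of parameters and multipliers that are not even.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Fefferman and Stein \cite{FS}, it has been known that vertical and conical
square functions define the same Hardy space $H^p(\mathbb R^n)$. For Hardy spaces associated to
an operator the question is harder, because the heat kernel may have no regularity in the space
variables. Under Gaussian upper bounds alone, the equivalence was proved by Hu \cite{Hu} for one
parameter and by Duong, Hu and Li \cite{DHL} on product spaces. Related results for Besov and
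Triebel--Lizorkin spaces are in \cite{BBD} and, under further assumptions on the heat kernel,
in \cite{HH,GKP}.

The purpose of this paper is to give a short and complete proof of the two main theorems of
\cite{DHL}, which are contained in Theorems \ref{main1} and \ref{main2} below. The proof

(i) uses no sub-mean value inequality, which is the central step of \cite{DHL}, and none of the
lemmas on sequences that accompany it;

(ii) needs a single reproducing formula, applied once and with continuous parameters;

(iii) treats the $g$-function and the area function together, with no change of aperture;

(iv) takes from weighted theory only the scalar maximal theorem.

We first describe the setting. For $i=1,2$, let $(X_i,\rho_i)$ be a metric space with a Radon
measure $\mu_i$. We assume that the measures $V(x_i,r)$ of the open balls $B(x_i,r)$ are positive
and finite, and that for some $n_i>0$,
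\begin{equation}\label{hom}
V(x_i,\tau r)\le C\tau^{n_i}V(x_i,r),\qquad x_i\in X_i,\ r>0,\ \tau\ge1.
\end{equation}
By the triangle inequality, there is then $D_i\in[0,n_i]$ with
\begin{equation}\label{centre}
V(y_i,r)\le C\big(1+\rho_i(x_i,y_i)/r\big)^{D_i}V(x_i,r).
\end{equation}
The operators $L_1,L_2$ are subject to two hypotheses.

{\bf (H1)} $L_i$ is self-adjoint and non-negative on $L^2(X_i)$.

{\bf (H2)} For $\tau>0$, the operator $e^{-\tau L_i}$ has a measurable kernel whose modulus at
almost every $(x_i,y_i)$ is at most $CV(x_i,\sqrt\tau)^{-1}\exp(-\rho_i(x_i,y_i)^2/(c\tau))$.

Put $X=X_1\times X_2$, $\mu=\mu_1\times\mu_2$ and $n=(n_1,n_2)$. Products, quotients and
inequalities between pairs of numbers are understood coordinatewise. For $x,y\in X$ and
$t,a\in(0,\infty)^2$, let $B(x,t)=B(x_1,t_1)\times B(x_2,t_2)$, $V(x,t)=\mu(B(x,t))$ and
\[
\omega_t^a(x,y)=\prod_{i=1}^2\Big(1+\frac{\rho_i(x_i,y_i)}{t_i}\Big)^{-a_i},
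\qquad E_th(x)=\frac1{V(x,t)}\int_{B(x,t)}h\,d\mu .
\]
Integrals against $\dt=\frac{dt_1}{t_1}\frac{dt_2}{t_2}$ are taken over $(0,\infty)^2$. For a pair
of functions $\Phi=(\Phi_1,\Phi_2)$ we write
$\Phi(t\sqrt L)=\Phi_1(t_1\sqrt{L_1})\otimes\Phi_2(t_2\sqrt{L_2})$, and $\Phi(0)=0$ means that
$\Phi_1(0)=\Phi_2(0)=0$.

\begin{definition}
Let $\Phi_1,\Phi_2\in\mathcal S(\mathbb R)$, $f\in L^2(X)$ and $a,\lambda\in(0,\infty)^2$. Put
$F_t=\Phi(t\sqrt L)f$, chosen jointly measurable in $(x,t)$, and let
\[
F^\ast_{t,a}(x)=\esssup_{y\in X}\ \omega_t^a(x,y)|F_t(y)|
\]
be its Peetre type maximal function. The $g$-function, the area function, the
$g^\ast_\lambda$-function and the Peetre type square function of $f$ are
\begin{align*}
g_\Phi f(x)&=\Big(\int|F_t(x)|^2\dt\Big)^{1/2},\\
S_\Phi f(x)&=\Big(\int E_t(|F_t|^2)(x)\dt\Big)^{1/2},\\
g^\ast_{\Phi,\lambda}f(x)&=\Big(\int\!\!\int_X\omega_t^{n\lambda}(x,y)|F_t(y)|^2
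\frac{d\mu(y)}{V(x,t)}\dt\Big)^{1/2},\\
P_{\Phi,a}f(x)&=\Big(\int F^\ast_{t,a}(x)^2\dt\Big)^{1/2}.
\end{align*}
\end{definition}

\begin{definition}
Let $1<q<\infty$ and $q'=q/(q-1)$. The product Muckenhoupt class $A_q$ consists of the locally
integrable, almost everywhere positive functions $w$ on $X$ with
\begin{equation}\label{Aq}
\sup_{x,t}\ E_tw(x)\,\big[E_t(w^{1-q'})(x)\big]^{q-1}<\infty .
\end{equation}
The union of these classes is $A_\infty$, and $q_w=\inf\{q>1:w\in A_q\}$.
\end{definition}

By H\"older's inequality, $w\in A_q$ for every $q>q_w$. We write $L^p_w=L^p(X,w\,d\mu)$.

\begin{definition}
A pair $\Phi=(\Phi_1,\Phi_2)$ of functions in $\mathcal S(\mathbb R)$ is admissible if neither
function vanishes identically on $(0,\infty)$.
\end{definition}

In the following two theorems the (quasi-)norms may be infinite, and the implicit constants do not
depend on $f$.

\begin{theorem}\label{main1}
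Let $0<p<\infty$ and $w\in A_\infty$. If $\Phi$ and $\widetilde\Phi$ are admissible and
$\Phi(0)=\widetilde\Phi(0)=0$, then
\[
\nw{g_\Phi f}\sim\nw{g_{\widetilde\Phi}f},\qquad f\in L^2(X).
\]
\end{theorem}

\begin{theorem}\label{main2}
Let $0<p<\infty$, $w\in A_\infty$, and let $\Phi$ be admissible. If
\[
\lambda_i>\max\Big\{1,\frac{2q_w}p\Big\}\quad\text{and}\quad
\lambda_i'>n_i\max\Big\{\frac12,\frac{q_w}p\Big\},\qquad i=1,2,
\]
then
\begin{equation}\label{equiv}
\nw{S_\Phi f}\sim\nw{g_\Phi f}\sim\nw{g^\ast_{\Phi,\lambda}f}\sim\nw{P_{\Phi,\lambda'}f},
\qquad f\in L^2(X).
\end{equation}
\end{theorem}

\begin{remark}
Theorems 1.4 and 1.5 of \cite{DHL} are these statements under stronger hypotheses. There
$\mu_i(X_i)=\infty$, each multiplier is even and has no zero in some annulus
$\{\varepsilon/2<|\xi|<2\varepsilon\}$, and
\[
\lambda_i>\frac{2q_w}{\min\{p,2\}},\qquad \lambda_i'>\frac{(n_i+D_i)q_w}{\min\{p,2\}}.
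\]
Our condition on $\lambda_i'$ is the one familiar from the weighted theory on $\mathbb R^n$;
see \cite{Bui}.
\end{remark}

We close the introduction with the idea of the proof and its sources. The arguments in
\cite{Hu,DHL,BBD,HH} follow Str\"omberg and Torchinsky \cite[Chapter V]{ST}, Bui, Paluszy\'nski
and Taibleson \cite{BPT}, and Rychkov \cite{Ry}. They bound the Peetre function at each fixed scale
by $L^r$ averages at other scales, which requires an absorption argument across scales.
We compare only whole square functions. Let $G_r$ be the square function in which the supremum
defining $P=P_{\Phi,a}f$ is replaced by an $L^r$ average; see \eqref{Gr}. If $\Phi(0)=0$, the
reproducing formula gives $P\le CG_2$ pointwise, so by H\"older's inequality
\[
G_2^2\le P^{2-r}G_r^r\le CG_2^{2-r}G_r^r .
\]
The spectral theorem shows that $G_2\in L^2(X)$. We may therefore cancel at almost every point
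and get $G_2\le CG_r$. For suitable $r$, the maximal theorem bounds the norm of $G_r$ by that of
$g_\Phi f$, and equally by that of $S_\Phi f$.

Splitting off a power of the supremum and absorbing it is the device of \cite{ST,BPT,Ry}.
Absorbing only after integration in $t$ is an idea used by Sato \cite[Lemma 2.4]{Sato} for
Schwartz functions on $\mathbb R^n$, and his argument is the closest to ours that we know of. It
rests on Peetre's gradient inequality, which is not available under (H1) and (H2). What we add is
the use of $G_2$ as the quantity to be absorbed. It requires no gradient, it is finite almost
everywhere for every $f\in L^2(X)$, and it dominates all four square functions, as well as the
$g$-function of any other pair that vanishes at the origin.

\section{Preliminaries}

The three lemmas of this section are of a standard kind. We prove them so that the whole argument
is in view. Let $\M$ be the strong maximal operator, $\M h=\sup_tE_t|h|$. We shall use the bound
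\begin{equation}\label{max}
\|\M h\|_{L^q_w}\le C\|h\|_{L^q_w},\qquad 1<q<\infty,\ w\in A_q .
\end{equation}
It comes from Muckenhoupt's theorem on spaces of homogeneous type \cite{Ca,HPR}: if $1<q<\infty$
and $v$ is an $A_q$ weight on $X_i$, then the Hardy--Littlewood maximal operator is bounded on
$L^q(X_i,v\,d\mu_i)$, with norm controlled by $q$, the doubling constant and the $A_q$ constant
of $v$. Indeed, let one ball in \eqref{Aq} shrink to a point, while the other has rational radius
and centre in a countable dense set. By Lebesgue's differentiation theorem and doubling, almost
all slices of $w$ are $A_q$ weights with a common constant. Applying Muckenhoupt's theorem in each
variable gives \eqref{max}.

For $b\in(0,\infty)^2$ and $h\ge0$, define
\[
T_t^bh(x)=\int_Xk_t^b(x,z)h(z)\,d\mu(z),\qquad
k_t^b(x,z)=\omega_t^b(x,z)\Big(\frac1{V(x,t)}+\frac1{V(z,t)}\Big).
\]
Note that the kernel is symmetric. For the one-parameter form of the first estimate below, see
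\cite[Section 2.1]{BBD}.

\begin{lemma}\label{avg}
Let $b>n$. For all $h\ge0$ and all $t$,
\[
T_t^bh\le C\M h\qquad\text{and}\qquad T_t^bh\le CT_t^b(E_th).
\]
In particular, $T_t^b1\le C$.
\end{lemma}

\begin{proof}
Given $x,z$, let $j_i\ge0$ be the least integer with $\rho_i(x_i,z_i)<2^{j_i}t_i$, and put
$2^jt=(2^{j_1}t_1,2^{j_2}t_2)$. Then $\omega_t^b(x,z)\le C2^{-j_1b_1-j_2b_2}$. Since
$B(x,2^jt)\subset B(z,2\cdot2^jt)$, \eqref{hom} gives
$V(x,2^jt)\le C2^{j_1n_1+j_2n_2}\min\{V(x,t),V(z,t)\}$. Hence
\[
T_t^bh\le C\sum_{j_1,j_2\ge0}2^{-j_1(b_1-n_1)-j_2(b_2-n_2)}E_{2^jt}h\le C\M h .
\]
Next, if $y\in B(z,t)$, then $V(y,t)\sim V(z,t)$ and $k_t^b(x,y)\sim k_t^b(x,z)$. So by Fubini's
theorem,
\[
T_t^b(E_th)(x)=\int_Xh(z)\int_{B(z,t)}\frac{k_t^b(x,y)}{V(y,t)}\,d\mu(y)\,d\mu(z)\sim T_t^bh(x).
\qedhere
\]
\end{proof}

The next lemma is a consequence of the weighted form of the Fefferman--Stein inequality
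\cite{FS1}. As $T_t^b$ is linear and symmetric, it also follows directly from \eqref{max} by
duality, in the spirit of Stein's inequality for conditional expectations \cite{St}.

\begin{lemma}\label{vec}
Let $b>n$, $1<q,\sigma<\infty$ and $w\in A_q$. For every measurable function
$(x,t)\mapsto h_t(x)\ge0$,
\[
\Big\|\Big(\int(T_t^bh_t)^\sigma\dt\Big)^{1/\sigma}\Big\|_{L^q_w}
\le C\Big\|\Big(\int h_t^\sigma\dt\Big)^{1/\sigma}\Big\|_{L^q_w}.
\]
\end{lemma}

\begin{proof}
We may assume that $U=(\int h_t^\sigma\dt)^{1/\sigma}$ lies in $L^q_w$. By \eqref{Aq}, the weight
$v=w^{1-q'}$ belongs to $A_{q'}$. By duality it suffices to bound
$\int\!\int_X\varphi_t\,T_t^bh_t\,d\mu\dt$ when $\varphi_t\ge0$ and
$W=(\int\varphi_t^{\sigma'}\dt)^{1/\sigma'}$ has norm at most $1$ in $L^{q'}_v$. Put
$\alpha_t=(h_t/U)^\sigma$ and $\beta_t=(\varphi_t/W)^{\sigma'}$, with value $0$ where the
denominator vanishes. Then $\int\alpha_t\dt\le1$ and $\int\beta_t\dt\le1$, and Young's inequality
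gives
\[
h_t(z)\varphi_t(x)\le U(z)W(x)\big(\alpha_t(z)+\beta_t(x)\big)\quad\text{for a.e. }(x,z,t).
\]
By the symmetry of $k_t^b$ and Lemma \ref{avg},
\begin{align*}
\int\!\!\int_X\varphi_t\,T_t^bh_t\,d\mu\dt
&\le\int\!\!\int_X\big(\alpha_tU\,T_t^bW+\beta_tW\,T_t^bU\big)\,d\mu\dt\\
&\le C\int_X(U\,\M W+W\,\M U)\,d\mu .
\end{align*}
This is at most $C\|U\|_{L^q_w}$, by H\"older's inequality and \eqref{max} on $L^q_w$ and
$L^{q'}_v$.
\end{proof}

Hypothesis (H2) enters only through the following well-known kernel bound; compare \cite{DOS}.
The proof uses the Fourier series method of Dixmier \cite{Di} and Hulanicki \cite{Hul}.

\begin{lemma}\label{ker}
Let $J\subset(0,\infty)$ be a compact interval, $N\in\mathbb N$ and $i\in\{1,2\}$. For every smooth
$m$ supported in $J$ and every $s>0$, the operator $m(s\sqrt{L_i})$ has a kernel $K$ on
$X_i\times X_i$ with
\[
|K(y,z)|\le\frac{C\|m\|_{C^{N+2}}}{\sqrt{V(y,s)V(z,s)}}\Big(1+\frac{\rho_i(y,z)}s\Big)^{-N},
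\]
where $C$ does not depend on $m$ or $s$.
\end{lemma}

\begin{proof}
Put $d=\rho_i/s$, $H=e^{-s^2L_i}$ and $\|h\|_{\theta,z}=\|e^{\theta d(\cdot,z)}h\|_{L^2(X_i)}$. By
(H2) and \eqref{centre}, the kernel of $H$ can be chosen so that
\[
e^{d(y,z)}|H(y,z)|\le\frac{Ce^{-d(y,z)}}{\max\{V(y,s),V(z,s)\}}\quad\text{for all }y,z .
\]
Also $\int e^{-d(y,z)}d\mu_i(y)\le CV(z,s)$ by \eqref{hom}. Direct integration and Schur's test
now give, uniformly in $s$ and $z$,
\[
\|H(\cdot,z)\|_{1,z}+\|H(z,\cdot)\|_{1,z}\le CV(z,s)^{-1/2},\qquad
\|Hh\|_{1,z}\le C_0\|h\|_{1,z}.
\]
For $k\in\mathbb Z$, the operator $e^{\mathrm ikH}$ preserves $\|\cdot\|_{0,z}$ because it is
unitary. By its power series, it increases $\|\cdot\|_{1,z}$ by a factor of at most $e^{C_0|k|}$.
Put $h_{k,z}=e^{\mathrm ikH}[H(\cdot,z)]$ and $\theta=1/(1+|k|)$. By H\"older's inequality,
\[
\|h_{k,z}\|_{\theta,z}\le\|h_{k,z}\|_{0,z}^{1-\theta}\|h_{k,z}\|_{1,z}^{\theta}
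\le CV(z,s)^{-1/2}.
\]
The kernel of $He^{\mathrm ikH}H$ is $K_k(y,z)=\int H(y,\cdot)h_{k,z}\,d\mu_i$. By the triangle and
Cauchy--Schwarz inequalities,
\begin{equation}\label{Kk}
|K_k(y,z)|\le e^{-\theta d(y,z)}\|H(y,\cdot)\|_{1,y}\|h_{k,z}\|_{\theta,z}
\le\frac{C(1+|k|)^N(1+d(y,z))^{-N}}{\sqrt{V(y,s)V(z,s)}}.
\end{equation}
Finally, $\phi(\tau)=\tau^{-2}m(\sqrt{-\log\tau})$ is supported in a compact subset of $(0,1)$
determined by $J$. Extend it by zero to $[-\pi,\pi]$. Its Fourier coefficients satisfy
$|c_k|\le C\|m\|_{C^{N+2}}(1+|k|)^{-N-2}$, and
\[
m(s\sqrt{L_i})=H\phi(H)H=\sum_{k\in\mathbb Z}c_kHe^{\mathrm ikH}H.
\]
Summing \eqref{Kk} against $|c_k|$ proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Throughout this section $f\in L^2(X)$ and $F_t=\Phi(t\sqrt L)f$. For $0<r\le2$ and
$a\in(0,\infty)^2$, define
\begin{equation}\label{Gr}
G_{\Phi,a,r}f(x)=\Big(\int\big[T_t^{ra}(|F_t|^r)(x)\big]^{2/r}\dt\Big)^{1/2}.
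\end{equation}
Almost everywhere we have
\begin{equation}\label{easy}
S_\Phi f\le Cg^\ast_{\Phi,2a/n}f\le CG_{\Phi,a,2}f,\qquad g_\Phi f\le CP_{\Phi,a}f .
\end{equation}
The first two inequalities follow by comparing kernels. For the last, fix $t$ and cover $X$ by
countably many sets $R=B(z,t/2)$. For almost every $x\in R$ we have
$|F_t(x)|\le\|F_t\|_{L^\infty(R)}\le2^{a_1+a_2}F^\ast_{t,a}(x)$, and Fubini's theorem applies.

We begin with the pointwise estimate on which both theorems rest.

\begin{lemma}\label{key}
Let $\Phi,\Psi$ be admissible with $\Psi(0)=0$, and let $a\in(0,\infty)^2$. Then
\[
P_{\Psi,a}f(x)\le CG_{\Phi,a,2}f(x),\qquad x\in X.
\]
\end{lemma}

\begin{proof}
Choose $\Theta_i\in C_c^\infty(0,\infty)$ with $\int_0^\infty\Theta_i\Phi_i\frac{d\xi}\xi=1$, and
an integer $N\ge\max_i(a_i+n_i)$. For $u\in(0,\infty)^2$, let $m_u$ be the pair of functions
$m_{u,i}(\xi)=\Psi_i(u_i\xi)\Theta_i(\xi)$. Their supports lie in a fixed compact subinterval of
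$(0,\infty)$. Since $\Psi_i$ is a Schwartz function and $\Psi_i(0)=0$,
\begin{equation}\label{mu}
\|m_{u,i}\|_{C^{N+2}}\le C\min\{u_i,u_i^{-a_i-1}\}.
\end{equation}
For every $\xi\ge0$,
\[
\Psi_i(t_i\xi)=\int_0^\infty m_{u,i}(t_i\xi/u_i)\,\Phi_i(t_i\xi/u_i)\frac{du_i}{u_i};
\]
this follows from the choice of $\Theta_i$ if $\xi>0$, and both sides vanish if $\xi=0$. By the
spectral theorem,
\begin{equation}\label{rep}
\Psi(t\sqrt L)f=\int m_u\big((t/u)\sqrt L\big)F_{t/u}\,\frac{du}u,
\end{equation}
where the integral converges absolutely in $L^2(X)$ by \eqref{mu}.

Write $s=t/u$, $\kappa(u)=\prod_i\min\{u_i,u_i^{-1}\}$ and
$Q_s(x)=[T_s^{2a}(|F_s|^2)(x)]^{1/2}$. The triangle inequality gives
\[
\omega_t^a(x,y)\,\omega_s^a(y,z)\le\omega_s^a(x,z)\prod_{i=1}^2\max\{1,u_i\}^{a_i}.
\]
Combine this with Lemma \ref{ker} in each variable and \eqref{mu}. For almost every $y$ we get
\begin{align*}
\omega_t^a(x,y)\big|m_u(s\sqrt L)F_s(y)\big|
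&\le C\kappa(u)\int_X\frac{\omega_s^{n}(y,z)}{V(y,s)^{1/2}}\cdot
\frac{\omega_s^a(x,z)|F_s(z)|}{V(z,s)^{1/2}}\,d\mu(z)\\
&\le C\kappa(u)\,Q_s(x),
\end{align*}
by the Cauchy--Schwarz inequality and the bound $T_s^{2n}1\le C$. Hence \eqref{rep} yields
\[
\esssup_{y\in X}\ \omega_t^a(x,y)\big|\Psi(t\sqrt L)f(y)\big|
\le C\int\kappa(u)\,Q_{t/u}(x)\frac{du}u .
\]
For every $u$, the norm of $t\mapsto Q_{t/u}(x)$ in $L^2(\dt)$ equals $G_{\Phi,a,2}f(x)$. Since
$\int\kappa(u)\frac{du}u=4$, Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{absorb}
Let $\Phi$ be admissible with $\Phi(0)=0$. Let $0<p<\infty$, $w\in A_\infty$ and
\begin{equation}\label{range}
a_i>n_i\max\{1/2,\,q_w/p\},\qquad i=1,2.
\end{equation}
Then
\[
\nw{G_{\Phi,a,2}f}\le C\min\big\{\nw{g_\Phi f},\,\nw{S_\Phi f}\big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{range}, we can choose $0<r<\min\{2,p/q_w\}$ with $ra>n$. Abbreviate
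$G_2=G_{\Phi,a,2}f$ and $G_r=G_{\Phi,a,r}f$. The symmetry of $k_t^{2a}$, the bound
$T_t^{2a}1\le C$ and the spectral theorem give
\[
\int_XG_2^2\,d\mu\le C\int\|F_t\|_{L^2}^2\dt
\le C\|f\|_{L^2}^2\prod_{i=1}^2\int_0^\infty|\Phi_i(\xi)|^2\frac{d\xi}\xi<\infty .
\]
Thus $G_2$ is finite almost everywhere. By the definition of $F^\ast_{t,a}$,
\[
T_t^{2a}(|F_t|^2)\le(F^\ast_{t,a})^{2-r}\,T_t^{ra}(|F_t|^r).
\]
Integrate in $t$, and apply H\"older's inequality and then Lemma \ref{key} with $\Psi=\Phi$:
\[
G_2^2\le(P_{\Phi,a}f)^{2-r}G_r^r\le CG_2^{2-r}G_r^r .
\]
Dividing by $G_2^{2-r}$ where $0<G_2<\infty$, we find that $G_2\le CG_r$ almost everywhere.

Now let $h_t$ be either $|F_t|^r$ or $[E_t(|F_t|^2)]^{r/2}$. In both cases
$T_t^{ra}(|F_t|^r)\le CT_t^{ra}h_t$. In the second case this follows from Lemma \ref{avg}, because
$E_t(|F_t|^r)\le h_t$ by Jensen's inequality. Lemma \ref{vec} with $q=p/r>q_w$ and $\sigma=2/r>1$
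gives
\[
\nw{G_2}^r\le C\|G_r^r\|_{L^{p/r}_w}
\le C\Big\|\Big(\int h_t^{2/r}\dt\Big)^{r/2}\Big\|_{L^{p/r}_w}.
\]
The last norm is $\nw{g_\Phi f}^r$ for the first choice of $h_t$, and $\nw{S_\Phi f}^r$ for the
second.
\end{proof}

Theorem \ref{main2} does not assume $\Phi(0)=0$. The last lemma shows that the remaining case is
degenerate.

\begin{lemma}\label{degen}
Suppose that $\Phi_1(0)\ne0$ or $\Phi_2(0)\ne0$. If $g_\Phi f$ or $S_\Phi f$ is finite almost
everywhere, then $F_t=0$ for almost every $t$.
\end{lemma}

\begin{proof}
Say $\Phi_1(0)\neq0$. Let $h_t=|F_t|^2$ in the case of $g_\Phi f$, and $h_t=E_t(|F_t|^2)$ in the
case of $S_\Phi f$. For almost every $t_2$, the integral $\int_0^\infty h_t\frac{dt_1}{t_1}$ is
finite almost everywhere on $X$. Fix such a $t_2$ and let $t_1\to0$. By the spectral theorem,
$F_t$ tends in $L^2(X)$ to
\[
F^0=\Phi_1(0)\big(I\otimes\Phi_2(t_2\sqrt{L_2})\big)f.
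\]
Write $E_t=E^{(1)}_{t_1}E^{(2)}_{t_2}$, where $E^{(i)}_{t_i}$ averages in $x_i$. By doubling and
Fubini's theorem, $\|E^{(i)}_{t_i}h\|_{L^1}\sim\|h\|_{L^1}$ for $h\ge0$, uniformly in $t_i$.
Moreover $E^{(1)}_{t_1}h\to h$ in $L^1(X)$ for Lipschitz $h$ with bounded support, and so by
density for all $h\in L^1(X)$. Therefore $h_t$ tends in $L^1(X)$ to $h^0=|F^0|^2$ or to
$h^0=E^{(2)}_{t_2}(|F^0|^2)$, respectively.

As $j\to\infty$, the functions $\int_{e^{-j-1}}^{e^{-j}}h_t\frac{dt_1}{t_1}$ thus tend to $h^0$ in
$L^1(X)$. They also tend to $0$ almost everywhere, being the terms of a convergent series. Hence
$h^0=0$, so $F^0=0$, and $F_t=\Phi_1(0)^{-1}(\Phi_1(t_1\sqrt{L_1})\otimes I)F^0=0$ for all $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $a$ satisfying \eqref{range}. By \eqref{easy} and Lemmas \ref{key} and \ref{absorb},
\[
\nw{g_{\widetilde\Phi}f}\le C\nw{P_{\widetilde\Phi,a}f}\le C\nw{G_{\Phi,a,2}f}\le C\nw{g_\Phi f}.
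\]
Exchanging $\Phi$ and $\widetilde\Phi$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $\Phi(0)=0$, and let $a$ satisfy \eqref{range}. By \eqref{easy} and
Lemma \ref{key}, almost everywhere
\[
g_\Phi f\le CP_{\Phi,a}f\le CG_{\Phi,a,2}f,\qquad
S_\Phi f\le Cg^\ast_{\Phi,2a/n}f\le CG_{\Phi,a,2}f .
\]
Lemma \ref{absorb} closes both chains, so these five functions have equivalent $L^p_w$
(quasi-)norms. The choices $a=\lambda'$ and $a=n\lambda/2$ both satisfy \eqref{range}, and together
they give \eqref{equiv}.

Suppose now that $\Phi_i(0)\ne0$ for some $i$. If one of the four quantities in \eqref{equiv} is
finite, then $g_\Phi f$ or $S_\Phi f$ is finite almost everywhere, by \eqref{easy} and the
positivity of $w$. All four then vanish by Lemma \ref{degen}. Otherwise all four are infinite. In
either case \eqref{equiv} holds.
\end{proof}

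\section{Applications of Theorems \ref{main1} and \ref{main2}}

1. The Hardy space $H^p_{w,L_1,L_2}(X_1\times X_2)$ of \cite{DHL} is obtained by completing
$\{f\in L^2(X):S_\Phi f\in L^p_w\}$ in the (quasi-)norm $\nw{S_\Phi f}$, where one may take
$\Phi_i(\xi)=\xi^2e^{-\xi^2}$. By Theorems \ref{main1} and \ref{main2}, every admissible pair with
$\Phi(0)=0$ and each of the four quantities in \eqref{equiv} give the same space. In particular,
the consequences drawn in \cite[Section 4]{DHL} for $H^1_{L_1,L_2}(\mathbb R^n\times\mathbb R^m)$
and for Bessel operators follow from the proof above.

2. Since evenness was not used, the Poisson semigroups are covered as well. Indeed, the function
$\xi e^{-\xi}$ on $[0,\infty)$ extends to a Schwartz function on $\mathbb R$, though not to an even
one. So for all $0<p<\infty$ and $w\in A_\infty$, and for $\lambda,\lambda'$ as in
Theorem \ref{main2}, each of the four square functions formed from
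\[
\big(t_1\sqrt{L_1}\,e^{-t_1\sqrt{L_1}}\big)\otimes\big(t_2\sqrt{L_2}\,e^{-t_2\sqrt{L_2}}\big)f
\]
also characterizes $H^p_{w,L_1,L_2}(X_1\times X_2)$.

\begin{thebibliography}{99}

\bibitem{Bui} H.-Q. Bui, \emph{Weighted Besov and Triebel spaces: interpolation by the real
method}, Hiroshima Math. J. \textbf{12} (1982), 581--605.

\bibitem{BBD} H.-Q. Bui, T. A. Bui and X. T. Duong, \emph{Weighted Besov and Triebel--Lizorkin
spaces associated to operators}, arXiv:1809.02795.

\bibitem{BPT} H.-Q. Bui, M. Paluszy\'nski and M. H. Taibleson, \emph{A maximal function
characterization of weighted Besov--Lipschitz and Triebel--Lizorkin spaces}, Studia Math.
\textbf{119} (1996), 219--246.

\bibitem{Ca} A. P. Calder\'on, \emph{Inequalities for the maximal function relative to a metric},
Studia Math. \textbf{57} (1976), 297--306.

\bibitem{Di} J. Dixmier, \emph{Op\'erateurs de rang fini dans les repr\'esentations unitaires},
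Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{6} (1960), 13--25.

\bibitem{DHL} X. T. Duong, G. Hu and J. Li, \emph{Equivalence of Littlewood--Paley square function
and area function characterizations of weighted product Hardy spaces associated to operators},
J. Math. Soc. Japan \textbf{71} (2019), 91--115; numbering as in arXiv:1706.05803.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp
spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem{FS1} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math.
\textbf{93} (1971), 107--115.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math.
\textbf{129} (1972), 137--193.

\bibitem{GKP} A. G. Georgiadis, G. Kyriazis and P. Petrushev, \emph{Spaces of distributions on
product metric spaces associated with operators}, arXiv:2312.16718.

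\bibitem{HH} Q. Hong and G. Hu, \emph{Continuous characterizations of inhomogeneous Besov and
Triebel--Lizorkin spaces associated to non-negative self-adjoint operators}, arXiv:1902.05686.

\bibitem{Hu} G. Hu, \emph{Littlewood--Paley characterization of weighted Hardy spaces associated
with operators}, J. Aust. Math. Soc. \textbf{103} (2017), 250--267.

\bibitem{Hul} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie
groups}, Studia Math. \textbf{78} (1984), 253--266.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for
$A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899.

\bibitem{Ry} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov
Inst. Math. \textbf{227} (1999), 280--292.

\bibitem{Sato} S. Sato, \emph{Vector valued inequalities and Littlewood--Paley operators on Hardy
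spaces}, arXiv:1608.08059.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley
Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in
Math. 1381, Springer, 1989.

\end{thebibliography}

\end{document}
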